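\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cc}{C_{\mathrm{cut}}}
\newcommand{\dem}{\operatorname{dem}}

\title{Short Proofs of the Tight Bounds for\\ Communication-Oblivious Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong, Wang, and Yi determined how many words $p=o(n^{1/3})$ processors must exchange to rearrange $n$ items without leaking information through their communication pattern. The answer is $(2-2/p)n\pm o(n)$ for permutation and sorting, and $\cc(p)\,n\pm o(n)$ for 0-1 sorting, where $\cc(p)$ is the value of a linear program. We give short, self-contained proofs of these results. For 0-1 sorting, we cut the input into slices and give each processor one whole slice as a stock of zeros and ones. Every other slice can then be sorted in a single round by one integral flow. This removes the need for a second linear program, pipelining, and rounding in a time-expanded network, and it improves the trade-off between rounds and communication. For general sorting, a shortened columnsort gives a deterministic optimal algorithm. We also reprove the explicit bounds on $\cc(p)$ without computer assistance.
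\end{abstract}

\section{Introduction}

When a cluster computes on private data, encryption hides what the messages contain, but not their lengths or their endpoints. An algorithm in the bulk-synchronous parallel (BSP) model~\cite{bsp} is \emph{communication-oblivious} if these observations reveal nothing about the input beyond an agreed leakage. Dong, Wang, and Yi~\cite{DWY} recently found the exact leading-order cost of this guarantee for permutation, sorting, and 0-1 sorting.

Their most involved theorem concerns 0-1 sorting. Counting the items that must leave each set of processors gives a linear program, the Cut-LP, and hence a lower bound. Conversely, capacities that satisfy the Cut-LP support a flow that sorts the input. A flow is not yet a schedule, however, because a processor cannot forward an item that has not reached it. The proof in~\cite{DWY} overcomes this in four stages. It formulates a second program for timed fractional routings, pipelines fractional cohorts along paths and cleans up the remainder, extends the result from special inputs by a hypersimplex decomposition, and rounds two flows in a time-expanded network.

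We observe that a processor does not need to wait. Zeros are interchangeable, so it can send a zero from a stock in the same round in which the replacement arrives. The same holds for ones. Once the stocks are in place, an entire flow takes one round, and the proof can work with integers throughout.

\subsection{Our Results}

We reprove the tight bounds of~\cite{DWY} at full strength, with better parameters in several cases. The only external theorem we use is integral max-flow/min-cut.

\paragraph{0-1 sorting.}
Our main result is a short proof of \cite[Theorem~5.8]{DWY}. For every $R\ge1$, we give a deterministic oblivious algorithm with $R+2$ rounds,
\[
\text{cost at most }\Bigl(\cc(p)+\frac{p-2}{R+p-1}\Bigr)n+O(Rp^2),
\qquad
\text{load at most }\frac{n}{R+p-1}+O(p).
\]
Here the load is the largest number of words that a processor receives in one round. The original theorem assumes $R\ge p+2$, has the larger term $2(p-1)^2/(p(R-2))$ in the cost coefficient, and has load $n\cc(p)/(R-2)+O(Rp)$. We also reprove the estimates that separate $\cc(p)$ from $2-2/p$. The bound $\cc(p)\le3/2$ now follows from one concave function checked at two points. We neither use nor revisit the numerical tables of~\cite{DWY}.

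\paragraph{Permutation and sorting.}
We sort in three rounds with cost $(2-2/p)n+O(p^3)$ and load $n/p+O(p^2)$; a fourth round is used if $n<2p^3$. The algorithm is deterministic and perfectly oblivious, whereas that of \cite[Theorem~4.1]{DWY} takes five rounds and relies on random sampling. The two-round permutation algorithm of~\cite{DWY} is already simple, and we include it for completeness.

\paragraph{Lower bounds.}
For all three problems, an algorithm with error probability $\delta'$ and non-oblivious probability $\delta$ pays at least $1-\delta-\delta'$ times the deterministic lower bound. This follows by taking expectations. It replaces the failure removal, derandomization, and sparse dual solutions of~\cite{DWY}.

\subsection{Related Work}

\paragraph{Communication-oblivious BSP algorithms.}
The closest work is~\cite{DWY}, which contains the only earlier proof of the 0-1 sorting bound that we know of. From it we take the model, the Cut-LP and its cut argument, and the device of symmetrizing the capacities so that ones travel opposite to zeros. That paper also sends a small fraction of the data by two-hop load balancing~\cite{VB}, as a final cleanup. We perform the first hop at the start and use the data in transit as the stock. The permutation lower bound comes from Keslassy et al.~\cite{KCML}, as adapted in~\cite{DWY}.

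\paragraph{Columnsort.}
The first two rounds of our sorting algorithm, and their analysis, are essentially those of Leighton's columnsort~\cite{Leighton}; Chaudhry and Cormen~\cite{CC} showed that its divisibility assumption is unnecessary. In oblivious systems, columnsort is charged $3n$ words, of which $n$ are spent on its final shifts~\cite{Jodes}. We only add the observation that these shifts can be replaced by moving $O(p^3)$ words.

\paragraph{Flows and scheduling.}
Cut formulations are standard in single-commodity robust network design~\cite{CJLLS}. Converting fluid solutions into asymptotically optimal schedules is a known method in job shops and packet routing~\cite{BG}, and safety stocks serve this purpose in the work of Dai and Weiss~\cite{DW}. Our slices are formed by McNaughton's wrap-around rule~\cite{McN}.

\section{Preliminaries}

\subsection{Model of Computation}

We follow~\cite{DWY}. Each of $p\ge2$ processors starts with $m:=n/p$ indivisible items of one word each. Write $[a]:=\{1,\ldots,a\}$. In a round, every processor computes locally and then sends one message to each other processor. A message may contain items that the sender holds at the start of the round, auxiliary words, and padding.

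The \emph{pattern} of an execution lists the lengths of all messages, by round, sender, and receiver. Let $L_{ij}$ be the total length sent from $i$ to $j$ over all rounds, with $L_{ii}=0$. The \emph{cost} of an algorithm is the maximum over inputs of $\mathbb E\sum_{i,j}L_{ij}$.

An algorithm is \emph{$\delta$-oblivious} if any two inputs with the same leakage have pattern distributions within statistical distance $\delta$. It is \emph{perfectly oblivious} if $\delta=0$. Our lower bounds hold even in the \emph{ideal} model, where all processors know the input for free. Our algorithms run in the \emph{realistic} model, where all coordination is paid for.

\subsection{Problems}

In \emph{permutation}, each item names the processor on which it must end. The leakage is $(d_1,\ldots,d_p)$, where $d_j$ is the number of items that name $j$. The instance is \emph{balanced} if every $d_j$ equals $m$. In \emph{sorting}, the keys are distinct and can only be compared, and processor $j$ must end with the items whose ranks lie in $((j-1)m,jm]$. In \emph{0-1 sorting}, the keys are bits, every processor must end with $m$ items, and no one may end on an earlier processor than a zero. Items with equal keys may be placed in any order. The two sorting problems leak only $n$.

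\subsection{A General Reduction}

Call an algorithm \emph{$\varepsilon$-imperfect} if it is $\delta$-oblivious and errs with probability at most $\delta'$ on every input, where $\delta+\delta'\le\varepsilon<1$. Errors need not be announced. Fix an input $X_0$, and let $\overline L$ be the expectation of the matrix $L$ on $X_0$.

\begin{lemma}[Averaging]\label{lem:avg}
Let $X$ have the same leakage as $X_0$, and let $g$ be a linear function with nonnegative coefficients. If every correct execution of an $\varepsilon$-imperfect algorithm on $X$ satisfies $g(L)\ge\gamma\ge0$, then $g(\overline L)\ge(1-\varepsilon)\gamma$.
\end{lemma}

\begin{proof}
The event $g(L)\ge\gamma$ is determined by the pattern. It has probability at least $1-\delta'$ on $X$, and hence at least $1-\delta'-\delta$ on $X_0$. Since $g(L)\ge0$ always, the claim follows by taking expectations.
\end{proof}

\section{Permutation}

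\subsection{Lower bound}

\begin{theorem}[Permutation and sorting lower bound]\label{thm:perm-lb}
Every $\varepsilon$-imperfect algorithm for balanced permutation or for sorting has cost at least $(1-\varepsilon)(2-2/p)n$.
\end{theorem}

\begin{proof}
For $a\in[p-1]$, take an input in which all items of each processor $i$ must end on processor $i+a$, with indices modulo $p$. Each item either crosses its direct arc $i\to i+a$ or is sent at least twice. Thus a correct execution has $\sum_{i,j}L_{ij}+\sum_iL_{i,i+a}\ge2n$. Apply Lemma~\ref{lem:avg} with a fixed balanced $X_0$, and sum over $a$. Every arc is direct for exactly one $a$, so $p\sum_{i,j}\overline L_{ij}\ge(1-\varepsilon)\,2n(p-1)$.
\end{proof}

\subsection{Upper bound}

In a \emph{dealing round}, each processor sorts its own items by key. Regard the $p$ lists as concatenated in processor order. The item in position $a$ is sent to the processor congruent to $a$ modulo $p$. Every processor ends with exactly $m$ items. The message lengths are fixed and at most $\lceil m/p\rceil$, so the round has cost at most $(1-1/p)n+p^2$ and load at most $(1-1/p)m+p$.

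\begin{lemma}[Dealing]\label{lem:deal}
Suppose that $c$ items have keys in a given interval. After a dealing round, the number of these items on any processor is within $p-1$ of $c/p$.
\end{lemma}

\begin{proof}
The items form one run in each list. A run of length $c_i$ gives each processor $\lfloor c_i/p\rfloor$ or $\lceil c_i/p\rceil$ items, which is within $1-1/p$ of $c_i/p$. Sum over the $p$ runs.
\end{proof}

\begin{theorem}[Permutation upper bound]\label{thm:perm-ub}
Permutation has a deterministic perfectly oblivious algorithm with two rounds, cost at most $(2-2/p)n+O(p^3)$, and load at most $(1-1/p)\max_jd_j+O(p^2)$.
\end{theorem}

\begin{proof}
Deal the items, using destinations as keys, and attach the sender's $p$ destination counts to each message. Every processor now knows all $d_j$. By Lemma~\ref{lem:deal}, it can deliver its items for $j$ in a message padded to $\lfloor d_j/p\rfloor+p$ words. Each round costs at most $(1-1/p)n+O(p^3)$, and the load bound follows because $m\le\max_jd_j$.
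\end{proof}

\section{Sorting}

After a dealing round, an item's local rank nearly determines its global rank. We can therefore route by local rank and correct the errors near the boundaries.

\subsection{Algorithm}

Put $d:=p^2$, and assume for now that $m\ge2d$. Set $e_0:=0$, $e_p:=n$, and $e_j:=jm+d$ for $0<j<p$.

\paragraph{Deal.} Perform a dealing round.

\paragraph{Route.} Processor $u$ gives its $a$-th smallest item the label $(a-1)p+u$. The labels enumerate $[n]$. Items with labels in $(e_{j-1},e_j]$ are sent to processor $j$. The labels themselves are not sent.

\paragraph{Correct.} Each processor $j<p$ sends its $d$ largest items to processor $j+1$.

\subsection{Analysis}

\begin{theorem}[Sorting upper bound]\label{thm:sort}
Sorting has a deterministic perfectly oblivious algorithm with cost at most $(2-2/p)n+O(p^3)$ and load at most $n/p+O(p^2)$. It uses three rounds if $n\ge2p^3$, and four rounds otherwise.
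\end{theorem}

\begin{proof}
Suppose that the item of global rank $r$ is the $a$-th smallest on its processor after dealing. Lemma~\ref{lem:deal}, applied to the $r$ smallest items, gives $|pa-r|\le p(p-1)$. The item's label is within $p-1$ of $pa$, so it differs from $r$ by less than $d$.

Fix $j<p$. After routing, processors $1,\ldots,j$ hold the labels up to $jm+d$. They therefore hold all $jm$ items of rank at most $jm$, and exactly $d$ others. These others have labels greater than $jm-d\ge e_{j-1}$, so they lie on processor $j$ and are its $d$ largest items. The last round thus leaves exactly the $jm$ smallest items on processors $1,\ldots,j$. Since this holds for every $j<p$, the output is sorted.

All message lengths are fixed. Routing messages have at most $(m+d)/p+1$ words, so each of the first two rounds costs at most $(1-1/p)n+O(p^3)$. The third costs $(p-1)d$. No processor receives more than $m+d$ words in a round.

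If $m<2p^2$, pad every processor to $2p^2$ items with distinct dummy keys larger than all real keys, and run the same algorithm. The position of each rank is then fixed, so one more round with a fixed pattern delivers the real items. The cost is $O(p^3)$ and the load is $O(p^2)$.
\end{proof}

For $p=o(n^{1/3})$, the costs in Theorems~\ref{thm:perm-ub} and~\ref{thm:sort} are $(2-2/p)n+o(n)$, matching Theorem~\ref{thm:perm-lb}. The load for balanced permutation and sorting is at most $n/p+o(n/p)$.

\section{0-1 Sorting}

An instance has \emph{width} $k$ if every processor holds $k$ items. Let $z_i$ be the number of zeros on processor $i$, and let $\rho_i$ be that number after sorting. The \emph{surplus} of processor $i$ is $b_i:=z_i-\rho_i$, and the surpluses sum to zero. For $U,V\subseteq[p]$, we write $\overline U:=[p]\setminus U$, $b(U):=\sum_{i\in U}b_i$, and $w(U,V):=\sum_{i\in U,j\in V}w_{ij}$.

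\subsection{The Cut-LP and the lower bound}

Let $\dem(U)$ be the maximum of $|b(U)|$ over all instances of width $1$. The Cut-LP of~\cite{DWY} is
\[
\cc(p):=\min\Bigl\{\frac1p\sum_{i,j}w_{ij}\ :\ w\ge0,\quad w(U,\overline U)\ge\dem(U)\text{ for all }U\subseteq[p]\Bigr\}.
\]

\begin{theorem}[0-1 sorting lower bound]\label{thm:01-lb}
Every $\varepsilon$-imperfect algorithm for 0-1 sorting has cost at least $(1-\varepsilon)\cc(p)\,n$.
\end{theorem}

\begin{proof}
Fix $U$. Take an instance of width $1$ that attains $\dem(U)$, and replace each item by $m$ items with the same key. Then $m\dem(U)$ zeros, or that many ones, must leave $U$. Lemma~\ref{lem:avg} gives $\overline L(U,\overline U)\ge(1-\varepsilon)m\dem(U)$. Hence $\overline L/((1-\varepsilon)m)$ is feasible for the Cut-LP, and $\sum_{i,j}\overline L_{ij}\ge(1-\varepsilon)mp\,\cc(p)$.
\end{proof}

The same constraints control instances of every width. For a set $U$ of size $s$, define
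\[
h(U):=\bigl|[s]\setminus U\bigr|=\bigl|U\setminus[s]\bigr|.
\]

\begin{lemma}[Cut demand]\label{lem:demand}
Every instance of width $k$ satisfies $b(U)\le k\,h(U)$, with equality if the zeros fill exactly the processors in $U$.
\end{lemma}

\begin{proof}
No $s$ processors can hold more zeros than the first $s$ processors hold after sorting. Hence $b(U)\le\rho([s])-\rho(U)\le\rho([s]\setminus U)\le k\,h(U)$. If the zeros fill $U$, they end by filling $[s]$, which gives equality.
\end{proof}

Since $-b(U)=b(\overline U)$, we obtain $\dem(U)=\max\{h(U),h(\overline U)\}$; compare \cite[Lemma~D.2]{DWY}. Averaging a feasible $w$ with its transpose therefore preserves feasibility and cost. So there is an optimal solution that is symmetric with zero diagonal, and a symmetric $w\ge0$ is feasible exactly when
\begin{equation}\label{eq:cut}
w(U,\overline U)\ge h(U)\qquad\text{for all }U\subseteq[p].
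\end{equation}
Every singleton has demand $1$. Also, $h(U)\le\min\{s,p-s\}$, so capacity $2/p$ on all arcs is feasible. Thus $1\le\cc(p)\le2$.

\subsection{Stocks and the upper bound}

Fix a symmetric optimal solution $w$ with zero diagonal. We use max-flow/min-cut in the following form~\cite{Gale,FF}. Let $c_{ij}\ge0$ be integers, and let $b$ be an integer vector with $b([p])=0$ and $b(U)\le c(U,\overline U)$ for all $U$. Then there are integers $0\le f_{ij}\le c_{ij}$ with $\sum_j(f_{ij}-f_{ji})=b_i$ for every $i$.

Define the \emph{minority count} of an instance as the smaller of its total number of zeros and its total number of ones.

\begin{lemma}[One flow]\label{lem:flow}
For an instance of width at most $k$ and minority count $\nu$, there are integers $f_{ij}\ge0$ such that, for all $i$ and $j$,
\[
\sum_u(f_{iu}-f_{ui})=b_i,\qquad
f_{ij}+f_{ji}\le\lceil kw_{ij}\rceil,\qquad
\sum_uf_{iu}\le\nu,\qquad \sum_uf_{ui}\le\nu.
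\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:demand} and~\eqref{eq:cut}, an integral flow with net outflows $b_i$ exists for the capacities $\lceil kw_{ij}\rceil$. Choose one that minimizes $\sum_{i,j}f_{ij}$. It has no directed cycle. In particular, one of $f_{ij},f_{ji}$ is zero, and the symmetry of $w$ gives the second condition.

Being acyclic, $f$ is a sum of $\sum_i\max\{b_i,0\}$ simple paths carrying one unit each. Now $b_i$ is at most the number of zeros that $i$ holds initially, and at most the number of ones that it holds finally. Hence there are at most $\nu$ paths. Each enters and leaves a processor at most once.
\end{proof}

\begin{lemma}[Slicing]\label{lem:slice}
For every $N\ge1$, the input can be split, without moving any item, into $N$ instances of width at most $\lceil m/N\rceil$, called \emph{slices}, such that sorting each slice sorts the input. The zero counts of the slices depend only on $z_1,\ldots,z_p$.
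\end{lemma}

\begin{proof}
Regard processor $i$ as row $i$ of a $p\times m$ array. Go through the zeros row by row, placing them in columns $1,2,\ldots,m,1,2,\ldots$ cyclically. No cell is used twice, because a row has at most $m$ zeros. Put the ones in the remaining cells. For some integer $\ell$, every column now has $\ell$ or $\ell+1$ zeros.

Divide the columns into $N$ groups of size at most $\lceil m/N\rceil$, allowing empty groups. A group of $k'$ columns has between $\ell k'$ and $(\ell+1)k'$ zeros. Once sorted, it has only zeros on processors $i\le\ell$ and only ones on processors $i>\ell+1$. As $\ell$ is the same for all groups, their union is sorted.
\end{proof}

\paragraph{Algorithm.}
Given $R\ge1$, put $N:=R+p-1$ and $k:=\lceil m/N\rceil$.
\begin{enumerate}
\item \emph{Count} (one round). Each processor sends its zero count to all others. By a common deterministic rule, everyone computes the zero counts of the $N$ slices and a flow from Lemma~\ref{lem:flow} for each slice. The slices are numbered so that their minority counts satisfy $\nu_1\ge\cdots\ge\nu_N$.

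\item \emph{Gather} (one round). For each $i\in[p]$, all of slice $i$ is sent to processor $i$, where it serves as the \emph{stock}. Every message is padded to $k$ words.

\item \emph{Exchange} ($R-1$ rounds). Each slice $t=p+1,\ldots,N$ takes one round. If $f$ is its flow, processor $i$ sends $f_{ij}$ zeros and $f_{ji}$ ones from its stock to each $j\ne i$, padded to $\lceil kw_{ij}\rceil$ words. It then restores the stock's numbers of zeros and ones, using the items just received and its own share of slice $t$. What remains is its new share of slice $t$.

\item \emph{Scatter} (one round). Each processor distributes its stock as a sorted slice. Every message is padded to $k$ words.
\end{enumerate}

\begin{theorem}[0-1 sorting upper bound]\label{thm:main}
For all $p\ge2$ and $R\ge1$, this algorithm is deterministic and perfectly oblivious, and it solves 0-1 sorting in $R+2$ rounds. Its cost is at most
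\[
\Bigl(\cc(p)+\frac{p-2}{R+p-1}\Bigr)n+O(Rp^2),
\]
and its load is at most $n/(R+p-1)+2p$.
\end{theorem}

\begin{proof}
Consider the exchange round for slice $t$, and let $z$, $\rho$, and $b$ refer to that slice. The stock of processor $i$ has at least $\nu_i\ge\nu_t$ zeros and at least $\nu_t$ ones. By Lemma~\ref{lem:flow}, it contains all the items to be sent, and these fit in the messages. Processor $i$ receives as many items as it sends, and it loses $b_i$ zeros on balance. Restoring the stock therefore leaves it a share of the original size with $z_i-b_i=\rho_i$ zeros. This is a valid share, since $\rho_i$ lies between $0$ and the width of the slice. So the round sorts slice $t$ and preserves the composition of every stock. The last round sorts the first $p$ slices, and Lemma~\ref{lem:slice} gives correctness.

All message lengths depend only on $n$, $p$, and $R$, so the algorithm is perfectly oblivious. Write $C:=\cc(p)$, and note that $kp\le n/N+p$ and $1\le C\le2$. The cost is at most
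\[
p(p-1)+2p(p-1)k+(R-1)(kpC+p^2)
\le\frac{2(p-1)+(N-p)C}{N}\,n+O(Rp^2).
\]
The coefficient of $n$ equals $C+(2p-2-pC)/N$, which is at most $C+(p-2)/N$.

Finally, symmetry gives $\sum_iw_{ij}\le pC/2\le p$ for each $j$. In every round, a processor therefore receives at most $kp+p\le n/N+2p$ words.
\end{proof}

Because $p-2\le(p-1)^2/p$ and $\cc(p)\ge1$, Theorems~\ref{thm:01-lb} and~\ref{thm:main} imply \cite[Theorem~5.8]{DWY} for every $R\ge p+2$. If $p=o(n^{1/3})$, take any $R$ with $p=o(R)$ and $Rp^2=o(n)$, for instance $R=\lceil\sqrt{n/p}\,\rceil$. The cost is then $\cc(p)\,n+o(n)$ and the load is $o(n/p)$.

\subsection{Explicit bounds and separation}

The following estimates of \cite[Theorem~5.9]{DWY} show that 0-1 sorting is strictly cheaper than general sorting for $p\ge3$. Appendix~\ref{app:bounds} proves them.

\begin{theorem}[Bounds on the coefficient]\label{thm:bounds}
We have $p^{-1}\lfloor(4p-2)/3\rfloor\le\cc(p)\le3/2$ for $p\ge2$, and $\cc(p)\le2-2/p-1/6$ for $p\ge3$.
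\end{theorem}

\section{Conclusion}

The Cut-LP bound is attained by sorting $p$ slices in two hops and using them, while they are in transit, as stocks for sorting all other slices. The cost coefficient is accordingly a weighted average of $2-2/p$ and $\cc(p)$. Our argument does not determine the value of $\cc(p)$, or the smallest number of rounds needed to approach it.

\appendix
\section{Bounds for the Cut-LP}\label{app:bounds}

This appendix proves Theorem~\ref{thm:bounds}. All matrices are symmetric with zero diagonal, so feasibility means~\eqref{eq:cut}.

\subsection{Lower bound}

We use the averaging argument of~\cite{DWY}, with the best subset size chosen in advance. For $p=2$, the claim is $\cc(2)\ge1$, which we have already shown. For $p\ge3$, let $w$ be feasible, and put
\[
k:=\lceil p/3\rceil,\qquad K:=[k],\qquad \alpha:=w(K,\overline K),\qquad \beta:=w(\overline K,\overline K).
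\]
Then $\sum_{i,j}w_{ij}\ge2\alpha+\beta$ and $\alpha\ge h(\overline K)=k$. Every $k$-subset $V$ of $\overline K$ has $w(V,\overline V)\ge h(V)=k$. Averaging over $V$ and dividing by $k/(p-k)$ gives
\[
\alpha+\frac{p-2k}{p-k-1}\,\beta\ge p-k.
\]
If $3\nmid p$, the coefficient of $\beta$ is at most $1/2$, so $2\alpha+\beta\ge2(p-k)$. If $p=3k$, multiply the inequality by $2-1/k$ and add $\alpha/k\ge1$ to get $2\alpha+\beta\ge4k-1$. In both cases the bound equals $\lfloor(4p-2)/3\rfloor$.

\subsection{Upper bound}

\paragraph{Construction.}
As in~\cite{DWY}, we discretize a weighted graph on three intervals. We choose different lengths and weights so that the graph is regular, which settles all small cuts at once.

Divide $[0,1)$ into consecutive intervals $B_1,B_2,B_3$ of lengths $\frac25,\frac15,\frac25$. Let $W$ be the symmetric function on $[0,1)^2$ that is zero on each $B_a\times B_a$, equals $\frac{15}8$ on $B_1\times B_2$ and $B_2\times B_3$, and equals $\frac{45}{16}$ on $B_1\times B_3$. Every row of $W$ integrates to $\frac32$. With $I_i:=[(i-1)/p,i/p)$, set $w_{ij}:=p\iint_{I_i\times I_j}W$ for $i\ne j$. The objective value is at most $\iint W=\frac32$.

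\paragraph{Feasibility.}
Replacing $U$ by $\{p+1-i:i\notin U\}$ preserves both sides of~\eqref{eq:cut}, so assume $s:=|U|/p\le\frac12$. Let $I:=\bigcup_{i\in U}I_i$, and let $s+x_a$ be the fraction of $B_a$ covered by $I$. Then $x_2=-2(x_1+x_3)$. Write the indicator of $I$ as $s+\xi$, where $\int\xi=0$. By regularity, the terms linear in $\xi$ vanish, and
\begin{align*}
\frac{w(U,\overline U)}p
&=\tfrac32s(1-s)-\tfrac3{10}x_2(x_1+x_3)-\tfrac9{10}x_1x_3\\
&=\tfrac32s(1-s)+\tfrac9{16}x_1^2+\tfrac35\bigl(x_3+\tfrac14x_1\bigr)^2.
\end{align*}
If $s\le\frac13$, this is at least $s\ge h(U)/p$, as required.

Now let $\frac13\le s\le\frac12$. We have $h(U)/p=|I\setminus[0,s)|=|[0,s)\setminus I|$. This is at most $|I\setminus B_1|$ when $s\ge\frac25$, and at most $|B_1\setminus I|$ when $s\le\frac25$. Therefore
\[
h(U)/p\le\max\{s,\tfrac25\}-\tfrac25(s+x_1).
\]
Give this bound weight $\frac{15}{16}$ and the bound $h(U)/p\le s$ weight $\frac1{16}$. Using $\frac9{16}x_1^2+\frac38x_1\ge-\frac1{16}$, we obtain
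\[
\frac{16}p\bigl(w(U,\overline U)-h(U)\bigr)\ge24s(1-s)+5s-1-\max\{15s,6\}.
\]
The right side is concave in $s$ and vanishes at $s=\frac13$ and $s=\frac12$, so it is nonnegative between them. Hence $\cc(p)\le\frac32$.

\paragraph{The gap.}
For $p\ge6$, we have $\frac32\le2-\frac2p-\frac16$. For $p=3$ and $p=5$, put capacity $2/(p+1)$ on every arc. Each cut then has capacity at least $\min\{|U|,|\overline U|\}\ge h(U)$, and the objective values are $1\le\frac76$ and $\frac43\le\frac{43}{30}$, respectively.

For $p=4$, put capacity $\frac12$ on every arc between $\{1,2\}$ and $\{3,4\}$, in both directions. This graph is a $4$-cycle, so every nontrivial cut has capacity at least $1$. The only set with $h(U)>1$ is $\{3,4\}$, for which both sides of~\eqref{eq:cut} equal $2$. The objective value is $1\le\frac43$. This completes the proof of Theorem~\ref{thm:bounds}. \qed

\end{document}
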